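\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern,mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\mdfsetup{nobreak=true}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Tilings and Optimality of the Straight-Jacket Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Giannakopoulos and Koutsoupias that the Straight-Jacket Auction (SJA) maximizes revenue when at most six items are sold to one additive buyer with independent uniform values. The proof compares an arbitrary truthful mechanism with SJA directly. Its central inequality comes from cutting a convex function at its value at the point $(1,2,\dots,r)$ and integrating each of the two parts over an explicit tiling. No dual solution, discretization, matching theorem or isoperimetric inequality is needed. The same argument shows that SJA is optimal for seven items.
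\end{abstract}

\section{Introduction}

How should a seller price several goods for a buyer whose values she knows only in distribution? For one good, a posted price is optimal~\cite{Myerson}. For several goods the seller can also offer bundles and lotteries, and the question is hard even when the values are independent and uniform on $[0,1]$.

Manelli and Vincent~\cite{MV} solved the uniform case for two and three items. Giannakopoulos and Koutsoupias~\cite{GK} introduced a deterministic mechanism, the \emph{Straight-Jacket Auction (SJA)}, proved it optimal for up to six items, and conjectured that it is always optimal. Joswig, Klimm and Spitz~\cite{JKS} computed its prices for up to twelve items and proved an optimality result within a restricted class of deterministic auctions. For general distributions, Daskalakis, Deckelbaum and Tzamos~\cite{DDT} characterized optimal menus by a stochastic dominance condition on each allocation region; verifying such a condition is the difficult step here.

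The proof in~\cite{GK} has two long parts. The first studies sets of maximum ``deficiency'' inside certain polytopes, using compression, symmetrization and the Loomis--Whitney inequality. The second discretizes the cube, applies Hall's theorem twice, turns the resulting matching into a dual solution, and passes to the limit by approximate complementarity. We replace both parts by two applications of Fubini's theorem (Lemmas~\ref{lem:cubes} and~\ref{lem:shell}). The argument that takes us from five items to six also takes us from six to seven, a case that to our knowledge was open.

Several ideas come from earlier work. From~\cite{GK} we take SIM-bodies and deficiency, the special role of the point $(1,\dots,r)$ and of the inequalities $\lambda_j\le j+1$, and the use of the five-item body in the six-item case. Comparing mechanisms region by region, and the product form of the regions (Lemma~\ref{lem:product}), go back to~\cite{MV}. The partition in Lemma~\ref{lem:cubes} is the classical one behind the counting of parking functions and Daniels' formula for uniform order statistics~\cite{Daniels}. We prove everything that we use from these sources.

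\subsection{Model and Notation}

Let $[r]=\{1,\dots,r\}$ and $\one=(1,\dots,1)$. For $y\in\R^r$ and $J\subseteq[r]$, let $y_J$ be the restriction of $y$ to $J$, $y(J)=\sum_{i\in J}y_i$ and $J^c=[r]\setminus J$. A function is \emph{symmetric} if it is invariant under permutations of the coordinates. Monotonicity always refers to the coordinatewise order.

The buyer's values $x$ for the $m$ items are uniform on $[0,1]^m$. A mechanism gives her the items with probabilities $q(x)\in[0,1]^m$ and charges a payment; her utility $u(x)$ is $q(x)\cdot x$ minus the payment. All mechanisms are required to be individually rational and truthful:
\[
u(x)\ge0\qquad\text{and}\qquad u(x')\ge u(x)+q(x)\cdot(x'-x)\qquad\text{for all }x,x'.
\]
Hence $u$ is convex and Lipschitz, $u(x)-x_i$ is nonincreasing in $x_i$, and $\nabla u=q$ almost everywhere (cf.~\cite{Rochet}). Integrating by parts, the expected revenue is
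\begin{equation}\label{eq:revenue}
\int_{[0,1]^m}(x\cdot\nabla u-u)=\sum_{i=1}^m\int_{[0,1]^m\cap\{x_i=1\}}u\;-\;(m+1)\int_{[0,1]^m}u .
\end{equation}

\section{Outline of the Proof}

After a reflection and a rescaling, the revenue~\eqref{eq:revenue} is a negative multiple of $\delta(u)$, where $\delta$ integrates a function over a body and subtracts its integrals over the coordinate faces. The region where SJA sells a given bundle is a union of parallel copies of a polytope $\Lambda$ on which $\delta(1)=0$. On each copy, the utility of any symmetric mechanism minus that of SJA is a convex, symmetric, nondecreasing function $f$. So it suffices to show that $\delta(f)\ge0$ on $\Lambda$ for such functions.

Let $r=\dim\Lambda$ and $c=f(1,\dots,r)$, and write $f=c+(f-c)^+-(c-f)^+$. The function $(c-f)^+$ lives on a set tiled by cubes $[0,j]^j$, and on such a cube every nonincreasing function has $\delta\le0$. The function $(f-c)^+$ lives on an outer shell of $\Lambda$. This shell is swept out by the facets of a growing polytope, so it is tiled by bodies of smaller dimension, on which $\delta\ge0$ by induction.

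\section{The Straight-Jacket Auction}

\begin{definition}[SJA~\cite{GK}]
SJA offers each bundle of $r$ items at a price $p_r$, with $p_0=0$, so its utility is $u^*(x)=\max_{J\subseteq[m]}\bigl(x(J)-p_{|J|}\bigr)$. The prices are fixed for $r=1,\dots,m$ in turn by the \emph{slice conditions}
\begin{equation}\label{eq:slice}
\operatorname{vol}\bigl\{x\in[0,1]^r: x(J)<p_{|J|}\text{ for all }\emptyset\ne J\subseteq[r]\bigr\}=1-\frac r{m+1}.
\end{equation}
\end{definition}

\begin{mdframed}
\begin{theorem}\label{thm:main}
For one additive buyer with $m\le7$ independent values uniform on $[0,1]$, no mechanism, deterministic or randomized, has higher expected revenue than SJA.
\end{theorem}
\end{mdframed}

The case $m\le6$ is the main theorem of~\cite{GK}.

\subsection{The Key Statements}

\begin{definition}[Deficiency]
For a Borel set $A\subseteq\R_+^r$ and a bounded Borel function $f$ on $A$ with bounded support, let
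\begin{equation}\label{eq:delta}
\delta_A(f)=\int_A f-\sum_{i=1}^r\int_{A\cap\{y_i=0\}}f .
\end{equation}
The last $r$ integrals are $(r-1)$-dimensional. A $0$-dimensional integral is evaluation at a point.
\end{definition}

\begin{definition}[SIM-bodies]
A \emph{profile} is a vector $a$ with $0<a_1\le\dots\le a_r$. Its \emph{prefixes} are $a_{\le j}=(a_1,\dots,a_j)$. We also write $a_{>j}=(a_{j+1},\dots,a_r)$ and call $h_j(a)=a_{j+1}+\dots+a_r$ a \emph{tail} of $a$. The SIM-body of $a$ is the symmetric, downwards closed polytope
\[
\Lambda(a)=\bigl\{y\in\R_+^r: y(J^c)\le h_{|J|}(a)\text{ for all }J\subseteq[r]\bigr\}.
\]
We abbreviate $\delta_{\Lambda(a)}$ to $\delta_a$.
\end{definition}

\begin{definition}
A \emph{test function} is a continuous, nonnegative, nondecreasing, convex and symmetric function. A profile $a$ is \emph{balanced} if $\delta_a(1)=0$. It is \emph{good} if $\delta_a(f)\ge0$ for every test function $f$ on $\Lambda(a)$. In particular, the empty profile is good.
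\end{definition}

We choose numbers $\lambda_1,\dots,\lambda_6$ one after another so that each $\lambda_{\le r}$ is balanced. Then we put
\[
\alpha^{(m)}=\lambda_{\le m}\quad(m\le4),\qquad\qquad
\alpha^{(m)}=(\lambda_{\le m-2},\,\nu_m,\,m+1)\quad(m=5,6,7),
\]
with $\nu_m$ chosen so that $\alpha^{(m)}$ is balanced. Each choice amounts to solving a polynomial equation in one unknown. Appendix~\ref{app:numbers} derives these equations, which have the solutions
\begin{gather*}
\lambda_1=1,\quad\lambda_2=1+\sqrt2,\quad\lambda_3\approx3.683,\quad\lambda_4\approx4.900,\quad\lambda_5\approx6.087,\quad\lambda_6\approx7.254,\\
\nu_5\approx4.989,\qquad\nu_6\approx6.361,\qquad\nu_7\approx7.716 .
\end{gather*}
About these values we use only that the $\lambda_j$ increase, that $\lambda_j\ge j$, and that
\begin{align}
\lambda_j&\le j+1&&(j\le4),\label{eq:N1}\\
\lambda_{m-1}\le\nu_m&\le m+1&&(m=5,6,7),\label{eq:N2}\\
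\nu_{m-1}+m&\le\lambda_{m-2}+\nu_m&&(m=6,7).\label{eq:N3}
\end{align}

The profile $\alpha^{(m)}$ describes SJA. For a profile $a$, define the \emph{gain} of a set $J$ at $y$ to be
\[
g^a_J(y)=a_1+\dots+a_{|J|}-y(J).
\]

\begin{lemma}\label{lem:prices}
Let $m\le7$ and $M=m+1$. The slice conditions have a unique solution, and
\[
M\,u^*(\one-y/M)=\max_{J\subseteq[m]}g_J^{\alpha^{(m)}}(y)\qquad\text{for all }y\in[0,M]^m .
\]
\end{lemma}

\begin{theorem}\label{thm:good}
The profiles $\lambda_{\le r}$ for $r\le5$ and $\alpha^{(m)}$ for $m\le7$ are good.
\end{theorem}

We prove Lemma~\ref{lem:prices} in Section~\ref{sec:decomposition}, and Theorems~\ref{thm:good} and~\ref{thm:main} in Section~\ref{sec:optimality}.

\section{Tilings and Deficiencies}\label{sec:tilings}

Two consequences of Fubini's theorem let us compute deficiencies tile by tile.

\begin{description}
\item[Slicing.] Fix $J\subseteq[r]$ and write $y=(w,z)$ with $w=y_J$ and $z=y_{J^c}$. Suppose that all coordinates of $z$ are positive on $A$. Then the terms of~\eqref{eq:delta} with $i\notin J$ vanish, so
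\begin{equation}\label{eq:fubini}
\delta_A(f)=\int\delta_{A_z}\bigl(f(\cdot,z)\bigr)\,dz,\qquad\text{where }A_z=\{w:(w,z)\in A\}.
\end{equation}
\item[Overlaps.] Suppose that $A$ lies in a hyperplane whose equation involves $y_i$, and that $y_i>0$ on $A$. Then $A$ misses $\{y_i=0\}$ and meets each line in direction $i$ at most once. So $A$ is a null set for all the integrals in~\eqref{eq:delta}. We call such a set \emph{negligible}.
\end{description}

Given a profile $a$ of length $r$, say that $J\subseteq[r]$ is \emph{optimal} at $y\in\R^r_+$ if it has the largest gain at $y$. Since $g^a_{[r]}(y)-g^a_J(y)=h_{|J|}(a)-y(J^c)$, the body $\Lambda(a)$ is exactly the set where $[r]$ is optimal.

\begin{lemma}[Products]\label{lem:product}
A set $J$ of size $j$ is optimal at $y$ if and only if $y_J\in\Lambda(a_{\le j})$ and
\begin{equation}\label{eq:outside}
y(T)\ge a_{j+1}+\dots+a_{j+|T|}\qquad\text{for all }T\subseteq J^c .
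\end{equation}
For $j<r$, the face $F_J(a)=\{y\in\Lambda(a):y(J^c)=h_j(a)\}$ equals $\Lambda(a_{\le j})\times P(a_{>j})$, where $P(a_{>j})$ is the set of vectors $y_{J^c}$ that satisfy~\eqref{eq:outside}, with equality for $T=J^c$.
\end{lemma}

\begin{proof}
Write $g_K=g^a_K(y)$. The two conditions say that $g_K\le g_J$ for all $K\subseteq J$ and for all $K\supseteq J$, respectively, so they are necessary. They are sufficient because, $a$ being nondecreasing, every $K$ satisfies $g_K+g_J\le g_{K\cap J}+g_{K\cup J}\le2g_J$. Finally, on the hyperplane $y(J^c)=h_j(a)$ we have $g_J=g_{[r]}$, so a point of this hyperplane is in $\Lambda(a)$ exactly when $J$ is optimal at it.
\end{proof}

Let $e=(1,2,\dots,r)$. The first tiling deals with functions that vanish above $e$.

\begin{lemma}[Cubes]\label{lem:cubes}
Suppose that $e\in\Lambda(a)$. If $\varphi$ is a continuous, nonnegative, nonincreasing and symmetric function on $\Lambda(a)$ with $\varphi(e)=0$, then $\delta_a(\varphi)\le0$.
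\end{lemma}

\begin{proof}
Extend $\varphi$ by zero to $\R_+^r$; it remains nonincreasing and symmetric. Call $J$ \emph{low} at $y$ if $y_i\le|J|$ for all $i\in J$. The empty set is low and unions of low sets are low, so each $y$ has a largest low set. Let $A_J$ consist of the points whose largest low set is $J$. These sets partition $\R_+^r$.

On $A_\emptyset$ the $k$-th smallest coordinate exceeds $k$ for every $k$, so $\varphi=0$ there. Now let $|J|=j\ge1$. A point $y$ is in $A_J$ exactly when $y_J\in[0,j]^J$ and no nonempty $T\subseteq J^c$ has $y_i\le j+|T|$ for all $i\in T$. The second condition involves only $z=y_{J^c}$ and forces its coordinates to be positive. So~\eqref{eq:fubini} applies, and every nonempty slice is the cube $Q=[0,j]^J$. By monotonicity,
\[
\int_Q\varphi(\cdot,z)\le j\int_{Q\cap\{y_i=0\}}\varphi(\cdot,z)\qquad\text{for each }i\in J .
\]
Averaging these $j$ inequalities gives $\delta_Q(\varphi(\cdot,z))\le0$. Hence $\delta_a(\varphi)=\sum_J\delta_{A_J}(\varphi)\le0$.
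\end{proof}

The second tiling is swept out by the facets of a growing SIM-body.

\begin{definition}[Steps]
Let $a,b$ be profiles of length $r$. We call $a\to b$ a \emph{step} if $h_j(a)\le h_j(b)$ for all $0\le j<r$ and, for each $j$ with $h_j(a)<h_j(b)$, every profile on the segment from $a$ to $b$ has a good prefix of length $j$. A profile is \emph{reachable} if finitely many steps lead to it from $e$.
\end{definition}

\begin{lemma}[Shells]\label{lem:shell}
If $a\to b$ is a step, then $\Lambda(a)\subseteq\Lambda(b)$ and $\delta_b(f)\ge\delta_a(f)$ for every test function $f$ on $\Lambda(b)$. In particular, if $a$ is good then so is $b$.
\end{lemma}

\begin{proof}
The inclusion is clear. Let $S=\Lambda(b)\setminus\Lambda(a)$ and $a(t)=(1-t)a+tb$. Call $J$ \emph{moving} if $h_{|J|}(a)<h_{|J|}(b)$, and in that case put
\[
t_J(y)=\frac{y(J^c)-h_{|J|}(a)}{h_{|J|}(b)-h_{|J|}(a)} .
\]
A point $y\in\Lambda(b)$ lies in $\Lambda(a(t))$ if and only if $t_J(y)\le t$ for all moving $J$. So the part of $S$ where $t_J$ is the largest of these functions is
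\[
S_J=\bigcup_{0<t\le1}F_J(a(t)),
\]
and the sets $S_J$ cover $S$. The value $t=t_J(y)$ depends only on $z=y_{J^c}$. By Lemma~\ref{lem:product}, the coordinates of $z$ are positive on $S_J$, and a nonempty slice of $S_J$ at $z$ is the SIM-body of the good profile $a(t)_{\le|J|}$. As $f(\cdot,z)$ is a test function on it, \eqref{eq:fubini} gives $\delta_{S_J}(f)\ge0$.

If $J\ne K$ are moving, with $i\in K\setminus J$ say, then $S_J\cap S_K$ is negligible: it lies in the hyperplane $t_J=t_K$, whose equation involves $y_i$, and $y_i>0$ on $S_J$. Hence $\delta_b(f)-\delta_a(f)=\sum_J\delta_{S_J}(f)\ge0$.
\end{proof}

\begin{mdframed}
\begin{lemma}\label{lem:criterion}
Every balanced and reachable profile is good.
\end{lemma}
\end{mdframed}

\begin{proof}
Let $a$ be such a profile, so that $e\in\Lambda(e)\subseteq\Lambda(a)$. Let $f$ be a test function on $\Lambda(a)$ and let $c=f(e)$.

Every $y\in\Lambda(e)$ lies below a convex combination of permutations of $e$. This is a standard fact about majorization (cf.~\cite{Rado}). If it failed, separation would give a vector $v\ge0$ with $v\cdot y>v\cdot e'$ for all permutations $e'$ of $e$. But after relabelling so that $0=v_0\le v_1\le\dots\le v_r$,
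\[
v\cdot y=\sum_{i=1}^r(v_i-v_{i-1})(y_i+\dots+y_r)\le\sum_{i=1}^r(v_i-v_{i-1})\,h_{i-1}(e)=v\cdot e .
\]

Since $f$ is nondecreasing, convex and symmetric, it follows that $f\le c$ on $\Lambda(e)$. So $(f-c)^+$ is a test function that vanishes on $\Lambda(e)$, and Lemma~\ref{lem:shell}, applied to each step from $e$ to $a$, gives $\delta_a((f-c)^+)\ge0$. Lemma~\ref{lem:cubes} gives $\delta_a((c-f)^+)\le0$. Therefore
\[
\delta_a(f)=c\,\delta_a(1)+\delta_a\bigl((f-c)^+\bigr)-\delta_a\bigl((c-f)^+\bigr)\ge0 .\qedhere
\]
\end{proof}

\section{Decomposition of the Valuation Space}\label{sec:decomposition}

Let $a$ be a profile of length $r$ with $a_r\le M$, and let $R_J$ be the part of $[0,M]^r$ where $J$ is optimal. By Lemma~\ref{lem:product}, $R_J=\Lambda(a_{\le|J|})\times Z_J$, where all coordinates of the points of $Z_J$ lie in $[a_{|J|+1},M]$. If $i\in K\setminus J$, then $R_J\cap R_K$ lies in the hyperplane $g^a_J=g^a_K$ and has $y_i>0$, so it is negligible. Thus~\eqref{eq:fubini} gives
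\begin{equation}\label{eq:regions}
\delta_{[0,M]^r}(f)=\int_{R_\emptyset}f+\sum_{\emptyset\ne J\subseteq[r]}\int_{Z_J}\delta_{a_{\le|J|}}\bigl(f(\cdot,z)\bigr)\,dz .
\end{equation}
When $a=\alpha^{(m)}$ with $m\ge5$ and $M=m+1$, the terms with $|J|=m-1$ vanish, because then $Z_J=\{M\}$. Consequently, for $a=\lambda_{\le r}$ and for $a=\alpha^{(m)}$, \emph{only balanced prefixes contribute to the sum in~\eqref{eq:regions}}.

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
For $r\in[m]$, let $a=\lambda_{\le r}$ if $r<m$ and $a=\alpha^{(m)}$ if $r=m$, and define $p_r=r-(a_1+\dots+a_r)/M$. We claim that for $y\in[0,M]^r$ and $x=\one-y/M$,
\begin{equation}\label{eq:gains}
\max_{\emptyset\ne J\subseteq[r]}M\bigl(x(J)-p_{|J|}\bigr)=\max_{\emptyset\ne J\subseteq[r]}g^a_J(y).
\end{equation}
The two sides agree term by term, except when $r=m\ge5$ and $|J|=m-1$. Those terms affect neither maximum, since $\lambda_{m-1}\le\nu_m$ and $a_m=M$ give $M(x(J)-p_{m-1})\le g^a_J(y)\le g^a_{[m]}(y)$.

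By~\eqref{eq:gains}, the set in~\eqref{eq:slice} is the image of $R_\emptyset$ up to a null set. Taking $f=1$ in~\eqref{eq:regions} gives $M^r-rM^{r-1}=\operatorname{vol}R_\emptyset$. So these prices satisfy the slice conditions, and the case $r=m$ of~\eqref{eq:gains} gives the formula for $u^*$.

For uniqueness, note that the ratios $p_r/r$ lie in $(0,1)$ and strictly decrease with $r$, because the averages of the profiles above strictly increase. So the point $(p_r/r)\one$ is interior to $[0,1]^r$ and satisfies all the strict inequalities in~\eqref{eq:slice} with $|J|<r$. Given $p_1,\dots,p_{r-1}$, the volume in~\eqref{eq:slice} is therefore a nondecreasing function of the $r$-th price that increases strictly near $p_r$.
\end{proof}

\section{Proof of Optimality}\label{sec:optimality}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
The profiles in question are balanced, so by Lemma~\ref{lem:criterion} it is enough to reach them.

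\emph{The profiles $\lambda_{\le r}$ for $r\le5$.} We use induction on $r$. Starting from $e$, raise the coordinates one at a time:
\begin{equation}\label{eq:raise}
(\lambda_{\le j-1},\,j,\,j+1,\dots,r)\;\to\;(\lambda_{\le j-1},\,\lambda_j,\,j+1,\dots,r),\qquad j=1,\dots,r.
\end{equation}
These vectors are profiles by~\eqref{eq:N1}. In the $j$-th move only the tails $h_i$ with $i<j$ can grow, and the corresponding prefixes $\lambda_{\le i}$ are good. So the moves are steps, and $\lambda_{\le r}$ is good. Raising the last coordinate further is again a step, so by Lemma~\ref{lem:shell},
\begin{equation}\label{eq:star}
(\lambda_{\le r-1},s)\text{ is good whenever }r\le5\text{ and }s\ge\lambda_r .
\end{equation}

\emph{The profile $\alpha^{(5)}$.} The first four steps~\eqref{eq:raise} with $r=5$ reach $(\lambda_{\le3},\lambda_4,5)$. The move from there to $\alpha^{(5)}=(\lambda_{\le3},\nu_5,6)$ is a step: no coordinate decreases, by~\eqref{eq:N2}, and all proper prefixes along the segment are good by~\eqref{eq:star}.

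\emph{The profiles $\alpha^{(m)}$ for $m=6,7$.} Take a sequence of steps that reaches $\alpha^{(m-1)}$. The last coordinate is a tail, so it never decreases, and it ends at $m$. We may therefore append the coordinate $m$ to every profile in the sequence. This adds $m$ to the old tails and creates one constant tail, so steps remain steps. We thus reach $(\alpha^{(m-1)},m)$, and we continue with
\begin{align*}
(\alpha^{(m-1)},m)=(\lambda_{\le m-3},\,\nu_{m-1},\,m,\,m)
&\;\to\;(\lambda_{\le m-3},\,\nu_{m-1},\,m,\,m+1)\\
&\;\to\;(\lambda_{\le m-3},\,\lambda_{m-2},\,\nu_m,\,m+1)=\alpha^{(m)} .
\end{align*}
Along both segments, the prefixes of length at most $m-2$ are good by~\eqref{eq:N2} and~\eqref{eq:star}. The first move is a step because its prefix of length $m-1$ is the good profile $\alpha^{(m-1)}$. In the second move the tail $h_{m-1}$ is constant. The tails $h_j$ with $j\le m-3$ do not decrease, by~\eqref{eq:N3}. Neither does $h_{m-2}$, since $\nu_m-m\ge\nu_{m-1}-\lambda_{m-2}\ge0$. So the second move is also a step.
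\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=m+1$, $C=[0,M]^m$ and $a=\alpha^{(m)}$. Given a mechanism with utility $u$, put $U(y)=M\,u(\one-y/M)$ for $y\in C$, and define $U^*$ from $u^*$ in the same way. By~\eqref{eq:revenue}, the revenue of the mechanism is $-M^{-m}\delta_C(U)$ and that of SJA is $-M^{-m}\delta_C(U^*)$. We must show that $\delta_C(U-U^*)\ge0$.

The function $U$ is continuous, nonnegative and convex, and $U(y)+y_i$ is nondecreasing in $y_i$ for each $i$. Averaging $U$ over all permutations of the coordinates preserves these properties and the value $\delta_C(U)$, so we may assume that $U$ is symmetric.

Apply~\eqref{eq:regions} to $f=U-U^*$. By Lemma~\ref{lem:prices}, $U^*=g^a_J$ on $R_J$. In particular $f=U\ge0$ on $R_\emptyset$. For $J\ne\emptyset$ and $z\in Z_J$,
\[
f(w,z)=\bigl(U(w,z)+w(J)\bigr)-(a_1+\dots+a_{|J|}),\qquad w\in\Lambda(a_{\le|J|}),
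\]
which is a test function of $w$ minus a constant. Every prefix that contributes to~\eqref{eq:regions} is balanced, and it is good by Theorem~\ref{thm:good}. So all terms on the right of~\eqref{eq:regions} are nonnegative.
\end{proof}

\section{Conclusion}

The optimality of SJA follows from two tilings and the inequalities \eqref{eq:N1}--\eqref{eq:N3} between its parameters. Much of the saving comes from using the convexity of the buyer's utility, a constraint that~\cite{GK} relaxes in order to build a dual solution. Section~\ref{sec:tilings} holds in every dimension, so further cases of the conjecture can be approached by finding further sequences of steps. We do not prove the conjecture for all $m$.

\appendix

\section{Computation of the Parameters}\label{app:numbers}

For a profile $a$ of length $r\ge1$, let $V(a)$ be the volume of $\Lambda(a)$ and let $\sqrt r\,W(a)$ be the $(r-1)$-dimensional volume of $P(a)$. The empty profile has $V=1$. Each coordinate face of $\Lambda(a)$ is a copy of $\Lambda(a_{>1})$, so
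\[
\delta_a(1)=V(a)-r\,V(a_{>1}).
\]
The rest of the boundary consists of the faces $F_J(a)$. For $|J|=j<r$, such a face has area $\sqrt{r-j}\,V(a_{\le j})W(a_{>j})$ by Lemma~\ref{lem:product}, and its outer unit normal is the indicator vector of $J^c$ divided by $\sqrt{r-j}$. The divergence theorem for the vector fields $\one$ and $y$ therefore gives
\begin{align*}
r\,V(a_{>1})&=\sum_{j=0}^{r-1}\binom rj(r-j)\,V(a_{\le j})\,W(a_{>j}),\\
r\,V(a)&=\sum_{j=0}^{r-1}\binom rj h_j(a)\,V(a_{\le j})\,W(a_{>j}).
\end{align*}
The first identity determines $W(a)$ from shorter profiles, and the second then determines $V(a)$. This computes $\delta_a(1)$ as a polynomial in $a$.

For instance, $\delta_{(s)}(1)=s-1$ and $\delta_{(1,s)}(1)=(s^2-2s-1)/2$, which give $\lambda_1=1$ and $\lambda_2=1+\sqrt2$. The remaining equations are solved in the order of the table below. In each row the polynomial $D(s)=\delta_a(1)/r!$ changes sign between $s_-$ and $s_+$; its values there are rounded to two decimals.
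\[
\begin{array}{l|cc|cc|l}
a & s_- & s_+ & D(s_-) & D(s_+) & \text{root}\\\hline
(\lambda_{\le2},s)   & 3.67 & 3.69 & -0.01 & 0.01 & \lambda_3\approx3.6830\\
(\lambda_{\le3},s)   & 4.89 & 4.91 & -0.01 & 0.01 & \lambda_4\approx4.9000\\
(\lambda_{\le4},s)   & 6.08 & 6.09 & -0.02 & 0.01 & \lambda_5\approx6.0872\\
(\lambda_{\le3},s,6) & 4.98 & 5.00 & -0.02 & 0.03 & \nu_5\approx4.9894\\
(\lambda_{\le4},s,7) & 6.35 & 6.37 & -0.05 & 0.04 & \nu_6\approx6.3613\\\hline
(\lambda_{\le5},s)   & 7.25 & 7.26 & -0.02 & 0.03 & \lambda_6\approx7.254\\
(\lambda_{\le5},s,8) & 7.71 & 7.72 & -0.05 & 0.04 & \nu_7\approx7.716
\end{array}
\]
The first five rows agree with the prices computed in~\cite{GK}, and the last two are needed only for $m=7$. Each of the inequalities \eqref{eq:N1}--\eqref{eq:N3} holds throughout these intervals with a margin of at least $0.07$.

\end{document}
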